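\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hy}{Hy}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\fm}{\mathfrak{m}}

\newtheorem{Theorem}{Theorem}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title{Regularization of finitely generated groups of fibred birational maps}
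\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a finitely generated group of complex de Jonqui\`eres transformations, in any dimension, is conjugate to a group of automorphisms of a projective variety as soon as each of its elements is. We obtain the same principle for pseudo-regularization on every variety whose maximal rationally connected fibration has relative dimension at most one. Both results rest on a fixed point theorem for restricted products indexed by a projective space over any field, or by any variety in characteristic zero. This theorem was known for the projective line and the projective plane, by work of Lonjou--Przytycki--Urech and Karpinski.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\noindent {\bf Regularizable groups}.
Let $X$ be a complex algebraic variety. A subgroup $G\subset\Bir(X)$ is \emph{regularizable} (resp.\ \emph{projectively regularizable}) if it is birationally conjugate to a group of automorphisms of a quasi-projective (resp.\ projective) variety. This variety can be chosen smooth, by functorial resolution \cite{Kol07}. The group is \emph{pseudo-regularizable} if it is conjugate to a group of pseudo-automorphisms of a smooth quasi-projective variety. Here a pseudo-automorphism is a birational self-map which restricts to an isomorphism between two open sets with complements of codimension at least $2$. A single map has one of these properties when the group it generates has it. The three notions differ in dimension at least $3$, see \cite{Kuz26}.

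We are concerned with the following local-to-global question.
\begin{quote}
Suppose $G$ is finitely generated, and each of its elements is projectively regularizable (resp.\ pseudo-regularizable). Does $G$ have the same property?
\end{quote}
It comes from the work of Lonjou and Urech \cite{LU21}, and extends a question of Cantat and Favre \cite{Can11,Fav10} on plane Cremona maps whose iterates have bounded degrees. Let us recall some earlier results.
\begin{enumerate}
\item Regularization is a fixed point property. Cantat and Cornulier \cite{CC19} express pseudo-regularization through the action of $G$ on divisorial valuations, and Lonjou and Urech \cite{LU21} use actions on CAT(0) cube complexes.
\item A finitely generated group acting on a finite-dimensional CAT(0) cube complex has a fixed point if each of its elements has one \cite{Sag95}. The complexes of birational geometry have infinite dimension, where this statement fails \cite{Osa18}.
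\item For the plane Cremona group over a finite field, the projective version of the question has a positive answer \cite{GLU}.
\item Lonjou, Przytycki and Urech \cite{LPU} proved the projective version for groups of plane de Jonqui\`eres maps. Their tool is a fixed point theorem for restricted products indexed by $\PP^1$. Karpinski \cite{Kar26} extended that theorem to $\PP^2$.
\end{enumerate}
We remove the restriction on the dimension from both results in (4).

\medskip

\noindent {\bf Groups preserving a fibration}.
Fix positive integers $n_1,\dots,n_m$. Let $J(n_1,\dots,n_m)$ be the group of birational self-maps of $\PP^{n_1}\times\dots\times\PP^{n_m}$ of the form
\[
(x_1,\dots,x_m)\longmapsto \bigl(A_1x_1,\ A_2(x_1)x_2,\ \dots,\ A_m(x_1,\dots,x_{m-1})x_m\bigr),
\]
where $A_i$ is a rational map to $\PGL_{n_i+1}$. When all $n_i$ equal $1$, this is the de Jonqui\`eres group in dimension $m$.

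\begin{Theorem}\label{thm:jonq}
Let $G\subset J(n_1,\dots,n_m)$ be a finitely generated group.
\begin{enumerate}
\item If every element of $G$ is pseudo-regularizable, then $G$ is regularizable.
\item If every element of $G$ is projectively regularizable, then $G$ is projectively regularizable.
\end{enumerate}
\end{Theorem}

This follows by induction from a relative statement in which the base is arbitrary. Let $\pi\colon X\to B$ be a dominant morphism with generic fibre $X_\eta$. We say that $G\subset\Bir(X)$ \emph{preserves} $\pi$ if it preserves the subfield $\CC(B)\subset\CC(X)$. It is \emph{fibrewise biregular} if, moreover, its elements induce automorphisms of the scheme $X_\eta$.

\begin{Theorem}\label{thm:fano}
Let $\pi\colon X\to B$ be a projective morphism of smooth quasi-projective complex varieties whose general fibre is a Fano manifold. Let $G\subset\Bir(X)$ be a finitely generated fibrewise biregular group which acts on $B$ by automorphisms.
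\begin{enumerate}
\item If every element of $G$ is pseudo-regularizable, then $G$ is regularizable.
\item If $B$ is projective and every element of $G$ is projectively regularizable, then $G$ is projectively regularizable.
\end{enumerate}
\end{Theorem}

For pseudo-regularization, much less is needed on the fibres, and the action on the base may have indeterminacy points.

\begin{Theorem}\label{thm:pseudo}
Let $\pi\colon X\to B$ be a dominant morphism of smooth quasi-projective complex varieties. Let $G\subset\Bir(X)$ be a finitely generated group which preserves $\pi$ and permutes the prime divisors of $X$ that dominate $B$. Assume one of the following:
\begin{enumerate}
\item[(a)] $G$ acts on $B$ by automorphisms;
\item[(b)] $G$ acts on $B$ by pseudo-automorphisms, and $H^0(B,L)$ is finite-dimensional for every line bundle $L$.
\end{enumerate}
If every element of $G$ is pseudo-regularizable, then so is $G$.
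\end{Theorem}

On some varieties this answers the question for all finitely generated groups at once.

\begin{Corollary}\label{cor:mrc}
Let $X$ be a complex projective variety whose maximal rationally connected fibration has relative dimension at most one, and let $G\subset\Bir(X)$ be finitely generated. If every element of $G$ is pseudo-regularizable, then so is $G$. If $X$ is moreover a uniruled threefold, the same holds for projective regularization.
\end{Corollary}

\noindent {\bf Decent actions on restricted products}.
Following \cite{LPU}, the action of a group $\Gamma$ on a set $Y$ is \emph{decent} if two conditions hold. First, every subgroup with a finite orbit has a fixed point. Second, every finitely generated subgroup all of whose elements have a fixed point has a fixed point.

Fix $y_0\in Y$, and let a group $H$ act on a set $P$. The restricted product $Y^{\oplus P}$ is the set of maps $P\to Y$ which equal $y_0$ outside a finite set. Let $\Gamma^{\oplus}$ be the subgroup of the wreath product $\Gamma^P\rtimes H$ that preserves $Y^{\oplus P}$.

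\begin{Theorem}\label{thm:decent}
Suppose that either
\begin{enumerate}
\item $P=\PP^n(k)$ and $H=\PGL_{n+1}(k)$, where $n\ge1$ and $k$ is any field; or
\item $B$ is any variety over an algebraically closed field of characteristic zero, $H=\Aut(B)$, and $P$ is an $H$-invariant set of irreducible closed subvarieties of $B$.
\end{enumerate}
If $\Gamma$ acts decently on $Y$, then $\Gamma^\oplus$ acts decently on $Y^{\oplus P}$.
\end{Theorem}

The projective line is treated in \cite[Theorem~1.10]{LPU} and the projective plane in \cite{Kar26}. Both proofs distinguish cases according to the image of the group in $H$.

Our argument is arithmetic. An element with a fixed point cannot modify the base configuration at exactly one place along an infinite orbit. This is the obstruction given by persistent fibres in \cite{LPU}. The difficulty is to find an element with an orbit that goes through a prescribed bad point and avoids all the others. We reduce $P$ modulo two different primes. The Chinese remainder theorem allows us to move one reduction along any path while the other rests at a point which is not bad. Doing this twice closes the orbit modulo both primes, and so controls it for all time (Proposition~\ref{prop:crt}). In positive characteristic, the two primes are replaced by $p$ and the order of the multiplicative group of a finite field.

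To prove Theorem~\ref{thm:fano}, we describe a model of $X\to B$ by a lattice over the local ring of each prime divisor of $B$. The fixed point theorem takes care of divisors with an infinite orbit. For the others, we prove a boundedness criterion for groups of semilinear maps over a discretely valued field (Proposition~\ref{prop:lattice}).

\medskip

\noindent {\bf Further remarks}.
We do not settle the local-to-global question for arbitrary subgroups of $\Bir(X)$: all our geometric statements use an invariant fibration. One prime is not enough for the fixed point theorem. Indeed, decency fails when $H$ is an infinite finitely generated torsion group acting on itself \cite[\S1]{LPU}, and such a group can be residually a finite $p$-group.

\medskip

\noindent {\bf Plan of the paper}.
Section~\ref{sec:gluing} contains the combinatorial criterion. In \S\ref{sec:algebraic} we verify it for algebraic actions and prove Theorem~\ref{thm:decent}. Theorem~\ref{thm:pseudo} is proved in \S\ref{sec:pseudo}. Section~\ref{sec:lattices}, on semilinear groups, is independent of what precedes it. The remaining statements are proved in \S\ref{sec:fano}.

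\section{Invariant sections over infinite orbits}\label{sec:gluing}

In this section, $G$ is an abstract finitely generated group. We give a condition on a $G$-set under which sections fixed by individual elements can be glued.

\subsection{The gluing property}
Let $P$ be a $G$-set. A \emph{bundle} over $P$ is a $G$-set $\cY$ with an equivariant map to $P$. We write $\cY_p$ for its fibres. The group acts on sections by $(gs)(p)=g\,s(g^{-1}p)$. Two sections are \emph{equivalent} if they differ at finitely many points. A section $s$ is \emph{elliptic} if each $g\in G$ fixes some section $s_g$ equivalent to $s$.

An infinite transitive $G$-set has the \emph{gluing property} if every elliptic section of every bundle over it is equivalent to a $G$-invariant section.

\begin{lemma}\label{lem:basic}
Let $s$ be an elliptic section over a $G$-set $P$.
\begin{enumerate}
\item The section $s$ is invariant over all but finitely many orbits. In particular, if all orbits are infinite and have the gluing property, then $s$ is equivalent to an invariant section.
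\item Let $G_1\subset G$ be a subgroup with no finite orbit in $P$. There is at most one $G_1$-invariant section equivalent to $s$. If it exists and $G_1$ is normal, then it is $G$-invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $g$, the section $gs$ is equivalent to $gs_g=s_g$, hence to $s$. Applied to a finite set of generators, this gives (1). Two $G_1$-invariant sections differ on a $G_1$-invariant set, which is empty if it is finite. This proves uniqueness. If $G_1$ is normal and $s'$ is $G_1$-invariant and equivalent to $s$, then so is $gs'$, and therefore $gs'=s'$.
\end{proof}

Thus an infinite orbit has the gluing property as soon as its orbits under some normal subgroup of finite index have it.

\begin{lemma}\label{lem:quotient}
Let $c\colon O\to\bar O$ be an equivariant map of infinite transitive $G$-sets. If $\bar O$ has the gluing property, then so does $O$.
\end{lemma}

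\begin{proof}
Given a bundle $\cY$ over $O$, form the bundle over $\bar O$ whose fibre at $q$ is the set of sections of $\cY$ over $c^{-1}(q)$. An elliptic section $s$ of $\cY$ is an elliptic section of this new bundle. Hence $\cY$ has an invariant section $s'$ which agrees with $s$ on all but finitely many fibres of $c$. Given any $q$, choose $g$ such that $s'=s$ on $c^{-1}(g^{-1}q)$. Then $s'=gs$ on $c^{-1}(q)$, so $s'$ and $s$ differ at finitely many points of this fibre. Thus $s'$ is equivalent to $s$.
\end{proof}

\subsection{Two coprime quotients}

\begin{proposition}\label{prop:crt}
Let $S$ be a finite symmetric generating set of $G$, and let $O$ be an infinite transitive $G$-set. Assume the following.
\begin{enumerate}
\item[(C1)] For each finite set $F\subset O$, there are equivariant maps $O\to Q_1$ and $O\to Q_2$, both injective on $F$, and coprime positive integers $N_1,N_2$, such that $g^{N_i}$ acts trivially on $Q_i$ for all $g\in S$ and $i=1,2$.
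\item[(C2)] For all $a\in O$, $w\in G$ and $N\ge1$, there is $h\in\langle g^N : g\in S\rangle$ such that $a$ is not periodic under $hw$.
\end{enumerate}
Then $O$ has the gluing property.
\end{proposition}

\begin{proof}
Let $s$ be an elliptic section. Say that $u\in G$ is \emph{regular} at $p\in O$ if $u\,s(p)=s(up)$. Each element is regular outside a finite set. If $u$ is regular at $p$ and $u'$ is regular at $up$, then $u'u$ is regular at $p$.

Let $\Delta$ be the finite set of points where $s$ differs from one of the sections $s_g$, $g\in S$. Since $s_g$ is fixed by every power of $g$, we have:
\begin{equation}\label{eq:move}
\text{if $g\in S$, $n\in\ZZ$ and $p,\,g^np\notin\Delta$, then $g^n$ is regular at $p$.}
\end{equation}
No condition is imposed on the intermediate points $gp,\dots,g^{n-1}p$.

We claim that \emph{every} $u\in G$ is regular at every point $a$ such that $a\notin\Delta$ and $ua\notin\Delta$. This suffices. Indeed, fix $o\in O\setminus\Delta$ and set $s'(uo)=u\,s(o)$. By the claim, $s'$ is well defined and agrees with $s$ outside $\Delta$. It is invariant by construction.

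To prove the claim, write $b=ua$. Let $F$ consist of $\Delta$, $a$, $b$ and the points where $u$ is not regular. Take $Q_i$ and $N_i$ as in (C1), and write $p\equiv_i q$ when $p$ and $q$ have the same image in $Q_i$. Injectivity on $F$ gives:
\begin{equation}\label{eq:safe}
\text{if $p\equiv_1 a$ or $p\equiv_2 b$, then $p\notin\Delta$.}
\end{equation}
Set $A=\{p : p\equiv_1a \text{ and } p\equiv_2a\}$. Then $A\cap F=\{a\}$, and $uA=\{p : p\equiv_1b \text{ and } p\equiv_2b\}$.

Write $u^{-1}=g_m\cdots g_1$ with $g_j\in S$. Choose an integer $\alpha$ congruent to $1$ modulo $N_1$ and to $0$ modulo $N_2$. Put $\beta=1-\alpha$ and
\[
z=(g_m^{\beta}\cdots g_1^{\beta})\,(g_m^{\alpha}\cdots g_1^{\alpha}).
\]
Apply these $2m$ factors in turn to a point of $uA$. The first $m$ factors act trivially on $Q_2$, so the points visited are all $\equiv_2b$. Their product acts on $Q_1$ as $u^{-1}$, so the point reached is $\equiv_1a$. The last $m$ factors act trivially on $Q_1$, so the subsequent points are all $\equiv_1a$. Their product acts on $Q_2$ as $u^{-1}$, so the final point lies in $A$. By \eqref{eq:move} and \eqref{eq:safe}, the element $z$ is regular at every point of $uA$ and maps $uA$ into $A$.

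Let $N=N_1N_2$. For the same reasons, each $g^{N}$ with $g\in S$ preserves $A$ and is regular at every point of $A$. By (C2), there is a product $h$ of such elements for which $a$ is not periodic under $w=hzu$. The points $a_j=w^ja$, $j\in\ZZ$, are pairwise distinct and lie in $A$. For $j\neq0$ we have $a_j\notin F$, so $u$ is regular at $a_j$, and hence so is $w$.

Now compare $s$ with the $w$-invariant section $s_w$. They agree at $a_j$ for $|j|$ large. Moving forward from $j\ll0$ gives $s_w(a_0)=s(a_0)$. Moving backward from $j\gg0$ gives $s_w(a_1)=s(a_1)$. Therefore
\[
hz\,\bigl(u\,s(a)\bigr)=w\,s_w(a_0)=s(a_1)=hz\,s(b),
\]
and $u\,s(a)=s(b)$, as claimed.
\end{proof}

\section{Algebraic actions}\label{sec:algebraic}

We now establish the gluing property for three kinds of actions. Throughout, $G$ is finitely generated, and its actions need not be faithful.

\subsection{Automorphisms in characteristic zero}
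We use the congruence subgroups of Bass and Lubotzky \cite{BL83}.

\begin{proposition}\label{prop:char0}
Let $G$ act by automorphisms on a variety $B$ over an algebraically closed field of characteristic zero. Every infinite orbit of irreducible closed subvarieties has the gluing property.
\end{proposition}

\begin{proof}
Let $Z$ be a subvariety with infinite orbit. Spread out $B$, $Z$ and the generators of $G$ over a finitely generated subring of the ground field. We obtain an integral separated scheme $\mathcal B$ of finite type over $\ZZ$ with an action of $G$. The orbit of $Z$ is identified with the orbit of a point $\zeta\in\mathcal B$ of characteristic zero.

The closure of $\zeta$ dominates $\operatorname{Spec}\ZZ$. It therefore contains closed points $x_1,x_2$ with distinct residue characteristics $\ell_1,\ell_2$. Let $(\cO_i,\fm_i)$ be the local ring of $\mathcal B$ at $x_i$. The rings $\cO_i/\fm_i^r$ are finite, and $\mathcal B$ has only finitely many points whose residue field has a given finite cardinality. Hence some normal subgroup $G_1$ of finite index fixes $x_i$ and acts trivially on $\cO_i/\fm_i^2$, for $i=1,2$. It then acts trivially on each $\fm_i^j/\fm_i^{j+1}$. So it acts on $\cO_i/\fm_i^r$ through an $\ell_i$-group, for every $r$.

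We check (C1) and (C2) for the orbit $O=G_1\zeta$ and any finite symmetric generating set $S$ of $G_1$. The points of $O$ specialize to $x_i$, so they define pairwise distinct prime ideals of $\cO_i$. By Krull's intersection theorem, finitely many distinct ideals have distinct images in $\cO_i/\fm_i^r$ for $r$ large. Thus (C1) holds, with $Q_i$ the set of ideals of $\cO_i/\fm_i^r$ and $N_i$ a power of $\ell_i$.

Take for $F$ a periodic orbit of an element of $G_1$. We see that its length is a power of both $\ell_1$ and $\ell_2$. So periodic points are fixed. In (C2), if $wa\neq a$ we take $h=1$. If $wa=a$, we choose $g\in S$ with $ga\ne a$ and take $h=g^N$. In both cases $hwa\neq a$, so $a$ is not periodic under $hw$.

Proposition~\ref{prop:crt} applies to $G_1\zeta$. It also applies to $G_1\gamma\zeta$ for every $\gamma\in G$, using the points $\gamma x_i$. We conclude by Lemma~\ref{lem:basic}.
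\end{proof}

\subsection{Projective spaces in positive characteristic}

\begin{proposition}\label{prop:charp}
Let $k$ be an algebraically closed field of characteristic $p>0$, and let $G$ act on $\PP^n(k)$ through $\PGL_{n+1}(k)$. Every infinite orbit $O$ has the gluing property.
\end{proposition}

\begin{proof}
Choose a finitely generated ring $R\subset k$ such that the generators of $G$ are represented in $\GL_{n+1}(R)$, and such that one point of $O$ is represented by a unimodular vector in $R^{n+1}$. The same then holds for every point of $O$. Fix a maximal ideal $\fm\subset R$, and let $G_0$ be the kernel of $G\to\PGL_{n+1}(R/\fm)$. It has finite index, and acts on each $\PP^n(R/\fm^r)$ through a $p$-group. Any finite subset of $O$ injects into $\PP^n(R/\fm^r)$ for $r$ large, since distinct points have a nonzero $2\times2$ minor.

Call $g\in G_0$ \emph{toral} if the image of $\langle g\rangle$ in $\PGL_{n+1}$ has a torus, possibly trivial, as its Zariski closure. Unipotent matrices have finite order, so every element of $G$ has a toral power with positive exponent. Toral elements generate a normal subgroup $G_1$ of $G$.

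For a finite symmetric set $S$ of toral elements, put $G_S=\langle S\rangle$, and let $\mathbf H_S$ be the Zariski closure of its image. This is a connected algebraic group. Fix $S_0$ with $\dim\mathbf H_{S_0}$ maximal. Then $\mathbf H=\mathbf H_{S_0}$ is the closure of the image of $G_1$, and $\mathbf H_S=\mathbf H$ for all $S\supset S_0$.

The group $\mathbf H$ fixes no point of $O$. Otherwise, being normalized by $G$, it would fix all of them, and $G$ would induce a torsion group of permutations of $O$. This permutation group is linear: it embeds in the quotient of the closure of the image of $G$ by the pointwise stabilizer of $O$, which is a closed normal subgroup. A finitely generated linear torsion group is finite \cite[Chapter~4]{Weh73}, whereas $O$ is infinite. Since $\mathbf H$ is connected, it follows that all $G_{S_0}$-orbits in $O$ are infinite.

Fix $S\supset S_0$. We check (C1) and (C2) for the $G_S$-orbits in $O$. Given a finite set $F$, take $Q_1=\PP^n(R/\fm^r)$ with $r$ large, and let $N_1$ be a large power of $p$. Next, enlarge $R$ to a finitely generated ring $R'\subset k$ over which the matrices representing $S$ are diagonalizable, and in which one minor of each pair of distinct points of $F$ is invertible. Let $\mathbb F_q$ be the residue field of a maximal ideal of $R'$. Then $Q_2=\PP^n(\mathbb F_q)$ and $N_2=q-1$ complete the proof of (C1).

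Suppose (C2) fails for $a$, $w$ and $N$. Put $L=\langle g^N:g\in S\rangle$, and let $e\ge n+1$ be a power of $p$. For $h\in L$, the period of $a$ under $hw$ is a power of $p$, because the periodic orbit injects into some $\PP^n(R/\fm^r)$. The transformation $(hw)^e$ is semisimple, and a semisimple matrix has the same eigenvectors as its $p$-th power. So $(hw)^ea=a$. Since the elements of $S$ are toral, the image of $L$ is dense in $\mathbf H$. Hence $\gamma^ea=a$ for all $\gamma\in\mathbf H$. Every element of a torus is an $e$-th power in that torus, so $S$ fixes $a$. This is a contradiction.

Let $s$ be an elliptic section over $O$. By Proposition~\ref{prop:crt} and Lemma~\ref{lem:basic}(1), it is equivalent to a $G_S$-invariant section for every $S\supset S_0$. These sections all coincide, by Lemma~\ref{lem:basic}(2) for $G_{S_0}$. Their common value is $G_1$-invariant, and hence $G$-invariant by the same lemma.
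\end{proof}

\subsection{Proof of Theorem~\ref{thm:decent}}
View elements of $Y^{\oplus P}$ as sections of the bundle $P\times Y$. An invariant section over the orbit of $p$ is the same as a point of $Y$ fixed by the stabilizer of $p$. This stabilizer acts on $Y$ through a subgroup of $\Gamma$.

The first condition of decency is elementary, see \cite[\S4]{LPU}. Suppose a subgroup of $\Gamma^\oplus$ has a finite orbit of sections. These sections agree outside a finite invariant subset $P_0\subset P$, and there they define an invariant section. For $p\in P_0$, the stabilizer of $p$ has a finite orbit in $Y$, hence a fixed point. So the invariant section extends over $P_0$.

Now let $G\subset\Gamma^\oplus$ be finitely generated, and suppose each of its elements has a fixed point. The constant section $s=y_0$ is then elliptic. By Lemma~\ref{lem:basic}(1), it needs to be modified on finitely many orbits only. On an infinite orbit, we use Proposition~\ref{prop:char0} or~\ref{prop:charp}, after passing to an algebraic closure of $k$ in case (1). On a finite orbit $Gp$, the stabilizer of $p$ has finite index, so it is finitely generated. Each of its elements $g$ fixes $s_g(p)$. By decency it fixes a point of $Y$, which gives an invariant section over $Gp$. \qed

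\subsection{Pseudo-automorphisms}

\begin{proposition}\label{prop:psaut}
Let $G$ act by pseudo-automorphisms on a smooth quasi-projective complex variety $B$. Assume that $H^0(B,L)$ is finite-dimensional for every line bundle $L$. Every infinite orbit $O$ of prime divisors has the gluing property.
\end{proposition}

\begin{proof}
There is a finitely generated field $k_0$ over which $B$, a smooth projective compactification of $B$, the generators of $G$ and one member of $O$ are defined. Then every member of $O$ is defined over $k_0$. The Picard group of a smooth projective variety over $k_0$ is finitely generated \cite{LN59}. So the classes of the members of $O$ generate a finitely generated subgroup $\Lambda\subset\Pic(B)$, on which $G$ acts by group automorphisms.

If the image of $O$ in $\Lambda\otimes\CC$ is infinite, it has the gluing property by Proposition~\ref{prop:char0}, and we apply Lemma~\ref{lem:quotient}.

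Otherwise, the image of $O$ in $\Lambda$ is finite, and a normal subgroup $G_1$ of finite index fixes it pointwise. Let $D\in O$ and $L=\cO_B(D)$. For $g\in G_1$ we have an isomorphism $g^*L\simeq L$. It is unique up to a scalar, because $H^0(B,\cO_B)$ is a finite-dimensional domain and so equals $\CC$. Sections extend across subsets of codimension $2$. Thus $G_1$ acts by projective transformations on the finite-dimensional linear system $|D|$, which contains $G_1D$. We conclude by Proposition~\ref{prop:char0} and Lemma~\ref{lem:basic}.
\end{proof}

\section{Pseudo-regularization}\label{sec:pseudo}

From now on all varieties are complex. We recall the valuative description of pseudo-regularizable groups, and then prove Theorem~\ref{thm:pseudo}.

\subsection{Divisorial valuations}
Let $X$ be a smooth variety, and let $\cV(X)$ be the set of divisorial valuations of $\CC(X)$ up to scaling. The prime divisors of $X$ form a subset $\Hy(X)\subset\cV(X)$. Two subsets are \emph{commensurate} if their symmetric difference is finite. Any two smooth models of $\CC(X)$ give commensurate subsets. The next criterion is due to Cantat and Cornulier \cite{CC19}.

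\begin{lemma}\label{lem:CC}
A group $G\subset\Bir(X)$ is pseudo-regularizable if and only if it preserves a subset $\cS\subset\cV(X)$ commensurate with $\Hy(X)$.
\end{lemma}

\begin{proof}
A birational self-map of a smooth variety $U$ is a pseudo-automorphism exactly when it preserves $\Hy(U)$. This gives one implication. Conversely, choose a smooth projective model on which every element of $\cS$ is a divisor. Removing the finitely many prime divisors that are not in $\cS$ gives $U$ with $\Hy(U)=\cS$.
\end{proof}

Let $\pi\colon X\to B$ be a dominant morphism of smooth varieties. For $D\in\Hy(B)$, let $\cV_D\subset\cV(X)$ be the set of valuations whose restriction to $\CC(B)$ is a positive multiple of $\ord_D$. The set $\Hy(X)\cap\cV_D$ is finite, and is nonempty for all but finitely many $D$. By generic flatness, all but finitely many prime divisors of $X$ either dominate $B$ or belong to some $\cV_D$.

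\begin{lemma}\label{lem:descent}
Suppose $g\in\Bir(X)$ preserves $\pi$ and induces $g_B\in\Bir(B)$. If $g$ is pseudo-regularizable (resp.\ projectively regularizable), then so is $g_B$.
\end{lemma}

\begin{proof}
Let $\cS$ be a $g$-invariant set commensurate with $\Hy(X)$. The nontrivial restrictions of its elements to $\CC(B)$ are divisorial, by Abhyankar's inequality. They form a $g_B$-invariant set, which is commensurate with $\Hy(B)$ by the remarks above. This proves the first assertion.

Suppose now that $g$ is an automorphism of a projective model $X'$. Send a general point of $B$ to the closure in $X'$ of the corresponding fibre. This defines a rational map from $B$ to the Hilbert scheme of $X'$. It is equivariant and generically injective, hence birational onto its image. The closure of the image is a projective model of $B$ on which $g_B$ is an automorphism.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:pseudo}}
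In both cases $G$ permutes $\Hy(B)$, and its infinite orbits have the gluing property by Proposition~\ref{prop:char0} or~\ref{prop:psaut}. Consider the bundle over $\Hy(B)$ whose fibre at $D$ is the set of finite subsets of $\cV_D$. It has the section $s(D)=\Hy(X)\cap\cV_D$.

For $g\in G$, Lemma~\ref{lem:CC} gives a $g$-invariant set $\cS_g$ commensurate with $\Hy(X)$. The section $s_g(D)=\cS_g\cap\cV_D$ is $g$-invariant and equivalent to $s$. So $s$ is elliptic.

There are finitely many orbits over which $s$ is not invariant. On the infinite ones, replace $s$ by an equivalent invariant section. On the finite ones, replace $s(D)$ by the empty set. We obtain an invariant section $s'$ equivalent to $s$. Let $\cS$ be the union of the sets $s'(D)$ and of the set of prime divisors of $X$ that dominate $B$. It is $G$-invariant and commensurate with $\Hy(X)$, so Lemma~\ref{lem:CC} applies. \qed

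\subsection{Non-uniruled bases}
Condition (b) of Theorem~\ref{thm:pseudo} can always be arranged when the base is not uniruled.

\begin{lemma}\label{lem:nonuniruled}
Let $B$ be a smooth projective variety which is not uniruled. There is a dense open set $U\subset B$ on which $\Bir(B)$ acts by pseudo-automorphisms, and such that $H^0(U,L)$ is finite-dimensional for every line bundle $L$ on $U$.
\end{lemma}

\begin{proof}
The divisor $K_B$ is pseudo-effective by \cite{BDPP}. We use three facts on the negative part $N_\sigma$ of the divisorial Zariski decomposition, from \cite[III.1, III.5 and V.1.12]{Nak04}.
\begin{enumerate}
\item[(i)] If $\mu\colon B'\to B$ is a birational morphism of smooth projective varieties, then $N_\sigma(K_{B'})\ge K_{B'/B}$ and $\mu_*N_\sigma(K_{B'})=N_\sigma(K_B)$.
\item[(ii)] An effective divisor $E$ supported on $N_\sigma(K_B)$ satisfies $N_\sigma(E)=E$.
\item[(iii)] If $N_\sigma(E)=E$ and $A$ is ample, then $h^0(B,mE+A)$ is bounded for $m\ge0$.
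\end{enumerate}
Let $E$ be the reduced support of $N_\sigma(K_B)$, and put $U=B\setminus E$. By (i), the set $\Hy(U)\subset\cV(B)$ does not depend on the smooth projective model $B$. So it is invariant under $\Bir(B)$.

A line bundle $L$ on $U$ extends to $B$, and the extension embeds in an ample line bundle $A$. Then $H^0(U,L)$ embeds in the increasing union of the spaces $H^0(B,mE+A)$, which is finite-dimensional by (ii) and (iii).
\end{proof}

\section{Semilinear groups over a discretely valued field}\label{sec:lattices}

This section provides the local statement needed over divisors with a finite orbit. A \emph{semilinear} map will always be semilinear with respect to an automorphism of the field. Its kernel and image are then subspaces of complementary dimensions.

\subsection{Nilpotent products}
For linear maps the next argument is classical, see \cite{Okn98}.

\begin{lemma}\label{lem:nil}
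Let $T$ be a finite set of semilinear endomorphisms of a vector space $W$ of finite dimension $n$. If there are nonzero products of elements of $T$ of every length, then some nonempty product is not nilpotent.
\end{lemma}

\begin{proof}
By K\"onig's lemma, there is a sequence $x_1,x_2,\dots$ in $T$ such that all products $x_j\cdots x_1$ are nonzero. By Ramsey's theorem, there are indices $i_0<i_1<\cdots$ such that the maps
\[
y_{ab}=x_{i_b}\cdots x_{i_a+1},\qquad a<b,
\]
all have the same rank $r\ge1$. We have $y_{ac}=y_{bc}\,y_{ab}$ for $a<b<c$. Hence $K_a=\ker y_{ab}$ does not depend on $b$, and $I_b=\operatorname{im}y_{ab}$ does not depend on $a$. Moreover $I_b\cap K_b=0$ for $b\ge1$.

Let $\iota_b$ generate $\bigwedge^rI_b$, and let $\kappa_a$ generate $\bigwedge^{n-r}K_a$. Then $\iota_b\wedge\kappa_b\neq0$. If $\iota_b\wedge\kappa_a=0$ for all $1\le a<b$, the infinitely many vectors $\iota_b\in\bigwedge^rW$ are linearly independent, which is absurd. So $I_b\cap K_a=0$ for some $a<b$. Then $y_{ab}$ maps $I_b$ injectively into itself, and is not nilpotent.
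\end{proof}

\subsection{Invariant lattices}
Let $K$ be a field with a discrete valuation, with valuation ring $\cO$, uniformizer $t$ and residue field $\kappa$. A \emph{lattice} in a finite-dimensional $K$-vector space is a finitely generated $\cO$-submodule which spans it.

\begin{proposition}\label{prop:lattice}
Let a finitely generated group $G$ act on $K$ preserving $\cO$, and act semilinearly on a $K$-vector space $V$ of finite dimension $n$. If each element of $G$ preserves a lattice, then $G$ preserves a lattice.
\end{proposition}

For linear actions over a complete field, this is due to Parreau \cite{Par03}. Our proof is a semilinear form of the ultrametric joint spectral radius argument, see \cite{Bre22}.

\begin{proof}
Let $S$ be a finite symmetric generating set containing $1$. For a lattice $M$, put $SM=\sum_{g\in S}gM$. Since $g(t)/t$ is a unit, we have $S(tM)=t\,SM$. Call a rational number $\rho\ge0$ \emph{admissible} if there are a lattice $M$ and integers $p\ge0$, $q\ge1$ with $\rho=p/q$ and $S^qM\subset t^{-p}M$. Large integers are admissible.

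Given such data, define
\[
M^a=\sum_{j\ge0}t^{\lceil a+j\rho\rceil}S^jM,\qquad a\in\tfrac1q\ZZ .
\]
The term of index $j+q$ is contained in the term of index $j$, so $M^a$ is a lattice. These lattices decrease as $a$ increases, and
\begin{equation}\label{eq:filtration}
M^{a+1}=tM^a,\qquad SM^a\subset M^{a-\rho}.
\end{equation}

We first show that there is a smallest admissible number. For a member $L$ of the chain $\{M^a\}$, let $a(L)$ be the largest $a$ with $M^a=L$, and let $\varphi(L)$ be the smallest member containing $SL$. By \eqref{eq:filtration}, we have $a(\varphi(L))\ge a(L)-\rho$. The map $\varphi$ commutes with multiplication by $t$, and the chain has at most $n$ members modulo powers of $t$. So $\varphi^{q'}(L)=t^{-p'}L$ for some member $L$ and some integers $1\le q'\le n$ and $p'\ge0$. Thus $p'/q'$ is admissible, and comparing the values of $a(\cdot)$ gives $p'/q'\le\rho$. The rational numbers with denominator at most $n$ form a closed discrete set, so the minimum exists.

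Take $\rho=p/q$ minimal. If $\rho=0$, then $M$ is $G$-invariant. Suppose $\rho>0$, and consider
\[
\overline V=\bigoplus_{a\in\frac1q\ZZ}M^a/M^{a+1/q}.
\]
This is a free module of rank $n$ over the ring $\bigoplus_{m\in\ZZ}t^m\cO/t^{m+1}\cO=\kappa[\tau,\tau^{-1}]$, on which $G$ acts by automorphisms. By \eqref{eq:filtration}, each $g\in S$ induces a semilinear endomorphism $\bar g$ of $\overline V$ of degree $-\rho$.

Suppose that, for some $\ell\ge1$, all products of $\ell$ of these endomorphisms vanish. Then $S^\ell M^a\subset M^{a-\ell\rho+1/q}$ for all $a$. Iterating $q$ times gives $S^{\ell q}M^0\subset t^{-(\ell p-1)}M^0$, which contradicts the minimality of $\rho$.

We may therefore apply Lemma~\ref{lem:nil} over the field $\kappa(\tau)$. It gives $g_1,\dots,g_\ell\in S$, with $\ell\ge1$, such that $\bar g_\ell\cdots\bar g_1$ is not nilpotent. Put $w=g_\ell\cdots g_1$. For every $j\ge1$ there is $a\in[0,1)$ with
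\[
w^jM^a\not\subset M^{a-j\ell\rho+1/q}.
\]
But $w$ preserves a lattice, so there is an integer $c$ such that $w^jM^0\subset M^{-c}$ for all $j$. Since $M^a\subset M^0$ and $\rho>0$, this is a contradiction for $j$ large.
\end{proof}

\section{Fano fibrations}\label{sec:fano}

We now construct equivariant models, and prove Theorems~\ref{thm:jonq} and~\ref{thm:fano} and Corollary~\ref{cor:mrc}.

\subsection{Models and lattices}
Let $\pi\colon X\to B$ and $G$ be as in Theorem~\ref{thm:fano}, and put $K=\CC(B)$. Choose $r\ge1$ such that $\omega_{X_\eta/K}^{-r}$ is very ample. The group $G$ acts semilinearly on
\[
V=H^0\bigl(X_\eta,\omega_{X_\eta/K}^{-r}\bigr),
\]
and the embedding $X_\eta\subset\Proj\Sym V$ is equivariant.

Consider the bundle over $\Hy(B)$ whose fibre at $D$ is the set of $\cO_{B,D}$-lattices in $V$. A coherent subsheaf of the constant sheaf $V$ with generic fibre $V$ defines a section of this bundle, by taking stalks. Any two such sheaves agree on a dense open set, so they define equivalent sections. Let $s$ be the section defined by $\cF=\pi_*\omega_{X/B}^{-r}$.

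\begin{lemma}\label{lem:model}
If $s$ is equivalent to a $G$-invariant section $s'$, then $G$ acts by automorphisms on a model of $X$ which is projective over $B$.
\end{lemma}

\begin{proof}
For a nonempty open set $U\subset B$, let $\cE(U)\subset V$ be the intersection of the lattices $s'(D)$ over all prime divisors $D$ meeting $U$. There is an effective divisor $E$ such that $\cE$ is the subsheaf of $\cF^{\vee\vee}(E)$ defined by prescribing sublattices at the generic points of $E$. So $\cE$ is coherent, with generic fibre $V$. It is $G$-invariant, hence $G$ acts by automorphisms on the projective $B$-scheme $\Proj\Sym\cE$. The closure of $X_\eta$ in this scheme is the required model.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fano}}
(1) The group $G$ permutes the prime divisors of $X_\eta$. By Theorem~\ref{thm:pseudo} and Lemma~\ref{lem:CC}, it preserves a set $\cS$ commensurate with $\Hy(X)$.

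Call $D\in\Hy(B)$ \emph{good} if $\pi$ is smooth with geometrically connected fibres over the generic point of $D$, and $\cS\cap\cV_D=\Hy(X)\cap\cV_D$. All but finitely many divisors are good. For a good $D$, the set $\cS\cap\cV_D$ consists of a single valuation $v$, whose ring $\cO_v$ is essentially smooth over $\cO_{B,D}$. An element of $V$ lies in $s(D)$ exactly when it has no pole along $v$. Thus
\begin{equation}\label{eq:intrinsic}
s(D)=V\cap\bigl(\det\Omega_{\cO_v/\cO_{B,D}}\bigr)^{-r},
\end{equation}
where the intersection is taken in $(\det\Omega_{\CC(X)/K})^{-r}$.

The orbits in $\Hy(B)$ that contain no good divisor are finite, and there are finitely many of them. Remove their union from $B$. The remaining open set is $G$-invariant, and every prime divisor $D$ in it is a translate of a good one. By invariance of $\cS$, the set $\cS\cap\cV_D$ is again a single valuation, and the right-hand side of \eqref{eq:intrinsic} is a lattice $s'(D)$. The section $s'$ is invariant, and agrees with $s$ at good divisors. Lemma~\ref{lem:model} shows that $G$ is regularizable.

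\smallskip

(2) Let $g\in G$ be an automorphism of a projective model $X'$. The closure of the graph of $X'\dashrightarrow B$ is invariant under the diagonal action of $g$. A functorial resolution of this closure is a smooth projective model $X_g$ on which $g$ is an automorphism, with an equivariant morphism $\pi_g\colon X_g\to B$.

Consider the lattice $s(D)$ and the sheaf $\cF_g=\pi_{g*}\omega_{X_g/B}^{-r}$. The generic fibre of $X_g$ may differ from $X_\eta$, so $\cF_g$ need not have generic fibre $V$. We correct this as follows. Let $E_g$ be the divisor on $X_g$ whose components dominate $B$, and whose coefficient along any such prime divisor $F$ is
\[
-\min\{\ord_F(\sigma) : \sigma\in V\setminus\{0\}\}.
\]
Here $\sigma$ is viewed as a rational section of $\omega_{X_g/B}^{-r}$. Since $\ord_F$ is trivial on $K$, the minimum is attained on a fixed $K$-basis of $V$. So it is finite, and vanishes for all but finitely many $F$. The divisor $E_g$ is $g$-invariant, because $V$ is. By construction, $V$ is a subspace of the generic fibre of the coherent sheaf $\pi_{g*}\bigl(\omega_{X_g/B}^{-r}(E_g)\bigr)$. The intersection
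\[
\cE_g=V\cap\pi_{g*}\bigl(\omega_{X_g/B}^{-r}(E_g)\bigr)
\]
is therefore a $g$-invariant coherent subsheaf of $V$ with generic fibre $V$. Its stalks form a $g$-invariant section $s_g$ equivalent to $s$. Hence $s$ is elliptic.

There are finitely many orbits over which $s$ is not invariant. Over an infinite one, Proposition~\ref{prop:char0} gives an equivalent invariant section. If $D$ has a finite orbit, its stabilizer is finitely generated and preserves $\cO_{B,D}$. Each of its elements $g$ preserves the lattice $s_g(D)$. By Proposition~\ref{prop:lattice} the stabilizer preserves a lattice, which we transport along the orbit of $D$. So $s$ is equivalent to an invariant section. As $B$ is projective, Lemma~\ref{lem:model} shows that $G$ is projectively regularizable. \qed

\subsection{Proof of Theorem~\ref{thm:jonq}}
We argue by induction on $m$. For $m=1$, the group already acts by automorphisms of $\PP^{n_1}$. For $m\ge2$, let $G'$ be the image of $G$ in $J(n_1,\dots,n_{m-1})$. It is finitely generated, and satisfies the same hypothesis as $G$ by Lemma~\ref{lem:descent}.

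By induction, $G'$ acts by automorphisms on a smooth model $B$ of $\PP^{n_1}\times\dots\times\PP^{n_{m-1}}$. This model is quasi-projective in case (1) and projective in case (2). The group $G$ is fibrewise biregular for the projection $B\times\PP^{n_m}\to B$, so Theorem~\ref{thm:fano} applies. \qed

\subsection{Proof of Corollary~\ref{cor:mrc}}
Choose smooth projective models on which the maximal rationally connected fibration is a morphism $\pi\colon X\to B$. The group $\Bir(X)$ preserves $\pi$, and $B$ is not uniruled by \cite{GHS03}. Let $U\subset B$ be given by Lemma~\ref{lem:nonuniruled}. If the relative dimension is $0$, that lemma already pseudo-regularizes $\Bir(X)$.

Otherwise $X_\eta$ is a smooth conic. A smooth projective curve is determined by its function field, so $G$ is fibrewise biregular. Theorem~\ref{thm:pseudo}(b), applied to $\pi^{-1}(U)\to U$, proves the first assertion.

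If $X$ is a uniruled threefold, then $B$ is a non-uniruled surface, which we may take to be minimal. Then $\Bir(B)=\Aut(B)$, and Theorem~\ref{thm:fano}(2) proves the second assertion. \qed

\end{document}
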